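\documentclass[a4paper,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\eps}{\varepsilon}

\title{A short classification of the fusion systems on bicyclic $2$-groups}
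\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale determined the saturated fusion systems on those $2$-groups which are products of two cyclic subgroups. We give a short proof of his theorem, including the existence and uniqueness assertions. It uses neither Janko's classification of bicyclic $2$-groups nor a computer, and it covers the metacyclic and wreathed cases along the way.
\end{abstract}

\section{Introduction}

A group is \emph{bicyclic} if it is the product of two cyclic subgroups. Among the bicyclic $2$-groups are the metacyclic ones and the wreath products $C_{2^r}\wr C_2$, whose fusion systems were found in \cite{CG,Smeta}. The general case was settled by Sambale in Theorem~3.19 of \cite{Sambale} (see also \cite{Sbook}). His list has fourteen cases and contains no exotic system. It also shows that a nonnilpotent fusion system on a bicyclic $2$-group $P$ forces $P'$ to be cyclic.

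Sambale's proof is the only one known to us. It determines the essential subgroups by means of Thomas's theorems on $2$-groups with an automorphism of order $3$, together with computer calculations. It then goes through Janko's presentations \cite{Janko} of the nonmetacyclic bicyclic $2$-groups and eliminates the families with noncyclic commutator subgroup one at a time. The remaining family is treated in six subcases, while the metacyclic and wreathed cases are taken from \cite{CG}.

We obtain the group from the fusion system instead. Let $Q$ be essential, with an automorphism $\alpha$ of order $3$, and let $T=[Q,\alpha]$. Unless $Q$ is the base of a wreath product, $T$ is a four-group or $Q_8$, and it contains a generator $x$ of $P$ whose square is central. Such an element inverts $P'$, and its conjugacy class is the whole coset $P'x$. This forces every involution of $P'$ into $T$, so that $P'$ is cyclic. After that, a choice of generators adapted to $\alpha$ normalizes $P$ and the fusion system simultaneously, and one construction realizes all the resulting parameters. Beyond standard facts, only the classical results listed in Section~2 are quoted. The classification itself is Theorem~\ref{main}.

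Several ingredients come from earlier work. Lemma~\ref{bicyclic}(i) is a weak form of a theorem of Janko \cite{Janko}. Lemma~\ref{order3} combines an argument from Proposition~3.3 of \cite{Sambale} with the known description of the metacyclic $2$-groups with an automorphism of order $3$ (attributed there to Mazurov; see also \cite{CG}). We prove both, as well as the known facts on $\Out_\F(Q)$ and on homocyclic essential subgroups that we need. The idea of studying $[Q,\alpha]$ and its dihedral or quaternion normal closure occurs in the work of Andersen, Oliver and Ventura \cite{AOV} and of Oliver \cite{Oliver}; their results are not used. The presentation \eqref{pres} is Sambale's version of one of Janko's. The element $\lambda$, the matrices in Proposition~\ref{exist}, and the use of squares to separate the two systems in case (10) are also taken from \cite{Sambale}.

Groups are finite and fusion systems are saturated; our reference for the latter is \cite{AKO}. A fusion system on $P$ is \emph{nilpotent} if it equals $\F_P(P)$. The \emph{rank} of a $2$-group is its minimal number of generators, $\Omega(P)$ is the subgroup generated by the involutions of $P$, and \emph{homocyclic} means isomorphic to $C_{2^r}^2$ with $r\ge1$. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The symbols $N.H$, $N\rtimes H$ and $N\ast H$ stand for an extension, a split extension and a central product. Finally, $j_2$ is the $2$-part of an integer $j$.

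\section{General results}

We use the following four theorems on a $2$-group $P$.
\begin{itemize}
\item (It\^o; Satz~VI.4.4 in \cite{Huppert}) If $P$ is a product of two abelian subgroups, then $P'$ is abelian.
\item (Blackburn \cite{Blackburn}; see also \S44 in \cite{Berkovich}) If $P$ and all its maximal subgroups have rank at most $2$, then $P$ is metacyclic.
\item (Hobby \cite{Hobby}) If $\Z(\Phi(P))$ is cyclic, then so is $\Phi(P)$.
\item (Taussky; Satz~III.11.9 in \cite{Huppert}) If $P$ is nonabelian and $|P:P'|=4$, then $P$ is dihedral, semidihedral or quaternion.
\end{itemize}
For $\alpha\in\Aut(P)$ of odd order, coprime action gives $P=[P,\alpha]\C_P(\alpha)$ and $[[P,\alpha],\alpha]=[P,\alpha]$. The product is direct if $P$ is abelian.

Let $\F$ be a fusion system on $P$. Then $\Out_\F(P)$ has odd order. A subgroup $Q<P$ is \emph{essential} if it is $\F$-centric and fully normalized and $\Out_\F(Q)$ has a strongly $2$-embedded subgroup. In this case $\C_P(Q)\le Q$, the group $\N_P(Q)/Q$ is a Sylow $2$-subgroup of $\Out_\F(Q)$, and $\operatorname{O}_2(\Out_\F(Q))=1$. In particular, $\Out_\F(Q)$ acts faithfully on $Q/\Phi(Q)$.

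Alperin's Fusion Theorem (Theorem~I.3.5 in \cite{AKO}) says that $\F$ is generated by $\Aut_\F(P)$ and the groups $\Aut_\F(Q)$, where $Q$ runs through representatives of the $P$-conjugacy classes of essential subgroups. The \emph{focal subgroup} $\foc(\F)$ is generated by the elements $s^{-1}t$ with $s,t\in P$ conjugate in $\F$. If $P$ is a Sylow subgroup of $G$, then $\foc(\F_P(G))=P\cap G'$ by the Focal Subgroup Theorem.

To attach names to some of the systems we need the Sylow $2$-subgroups of a few linear groups over $\mathbb F_q$ with $q$ odd (see \cite{ABG}). Those of $\SL(2,q)$ are quaternion, and those of $\PSL(2,q)$ are dihedral or four-groups. Those of $\GL(2,q)$ and $\PSL(3,q)$ are isomorphic to $SD_{2^d}$ if $(q+1)_2=2^{d-2}\ge4$, and to $C_{2^r}\wr C_2$ if $(q-1)_2=2^r\ge4$.

The next observation will take the place of Janko's presentations.

\begin{Lemma}\label{class}
Let $P=\langle a,x\rangle$ be a $2$-group such that $P'$ is abelian of rank at most $2$ and $x^2\in\Z(P)$. Then $x$ inverts $P'$, and the conjugacy class of $x$ is $P'x$.
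\end{Lemma}
\begin{proof}
Put $v=[a,x]$, so that ${}^ax=vx$. From $(vx)^2=x^2$ we get ${}^xv=v^{-1}$. Since $P$ acts on $P'$ through the abelian group $P/P'$, the element $x$ inverts every conjugate of $v$. These conjugates generate $P'$, which proves the first claim.

For $u,w\in P'$ we now have ${}^u(wx)=u^2wx$. So the class of $x$ is a union of cosets of $\Phi(P')$, and we may assume $\Phi(P')=1$. Then $|P'|\le4$, and $x$ and $a^2$ centralize $P'$. With $v_1={}^av$ it follows that $P'=\{1,v,v_1v,v_1\}$. The conjugates of $x$ under $1,a,a^2,a^3$ are $x,vx,v_1vx,v_1x$.
\end{proof}

\section{Bicyclic $2$-groups}

In this section $P$ is a bicyclic $2$-group and $\F$ is a fusion system on $P$.

\begin{Lemma}\label{bicyclic}
\begin{enumerate}[(i)]
\item $P$ has a metacyclic subgroup of index at most $2$. Hence all subgroups of $P$ have rank at most $3$, and all subgroups of $\Phi(P)$ have rank at most $2$.
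\item $P'$ is abelian of rank at most $2$.
\item $\Phi(P)$ has at most three involutions and no subgroup isomorphic to $Q_8$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We may assume that $P=\langle a\rangle\langle b\rangle$ is noncyclic. By Dedekind's law, a subgroup containing one of the two factors is again bicyclic. Thus the maximal subgroup $N$ containing $a$ equals $\langle a\rangle\langle b^2\rangle$, and we may assume that $N$ is noncyclic too. For the same reason two of the three maximal subgroups of $N$, namely $\Phi(P)$ and $\langle a\rangle\Phi(N)$, are bicyclic. If $P$ acts nontrivially on $N/\Phi(N)$, then the third one is conjugate to $\langle a\rangle\Phi(N)$, and $N$ is metacyclic by Blackburn's theorem.

Otherwise $P/\Phi(N)\cong C_4\times C_2$, and every maximal subgroup $L\ne N$ of $P$ satisfies $L/\Phi(N)\cong C_4$. So $\Phi(L)\nleq\Phi(N)$, whereas $\Phi(\Phi(P))\le\Phi(L)\cap\Phi(N)$. Hence $|L:\Phi(L)|<|L:\Phi(\Phi(P))|\le8$. Now Blackburn's theorem shows that $P$ is metacyclic.

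(ii) This follows from (i) and It\^o's theorem.

(iii) If $\Phi(P)$ is noncyclic, it has a central four-subgroup $W$ by Hobby's theorem. Together with $W$, a further involution or a subgroup $Q_8$ would generate a subgroup of rank at least $3$.
\end{proof}

\begin{Lemma}\label{order3}
Let $Q\le P$, and let $\alpha\in\Aut(Q)$ have order $3$. Then $T=[Q,\alpha]$ is homocyclic or isomorphic to $Q_8$.
\end{Lemma}
\begin{proof}
Since $T=[T,\alpha]\ne1$, the module $T/\Phi(T)$ is a sum of irreducible $\langle\alpha\rangle$-modules of dimension $2$. So $T$ has rank $2$, and $\alpha$ permutes its maximal subgroups transitively. One of them is metacyclic by Lemma~\ref{bicyclic}(i). Hence all are, and $T$ is metacyclic by Blackburn's theorem.

As $T$ has no characteristic maximal subgroup, $T/T'\cong C_{2^r}^2$ for some $r$. Choose $\langle u\rangle\unlhd T$ with cyclic quotient. Then $T'=\langle u^{2^r}\rangle$. If $r=1$, then $\langle u\rangle$ is maximal, so all maximal subgroups are cyclic and $T$ is $C_2^2$ or $Q_8$. If $r\ge2$ and $T'\ne1$, then taking $2^r$-th powers defines an epimorphism $T\to T'/\Phi(T')\cong C_2$. Its kernel is a characteristic maximal subgroup, a contradiction.
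\end{proof}

\begin{Corollary}\label{controlled}
If $\Aut_\F(P)\ne\Inn(P)$, then either $P$ is homocyclic and $\F\cong\F_P(P\rtimes C_3)$, or $P\cong Q_8$ and $\F\cong\F_P(\SL(2,3))$. In both cases there are no essential subgroups.
\end{Corollary}
\begin{proof}
The group $\Out_\F(P)$ has odd order and embeds into $\GL(2,2)$. Thus $\Aut_\F(P)=\Inn(P)\langle\alpha\rangle$, where $\langle\alpha\rangle\cong C_3$ is a Sylow subgroup of $\Aut(P)$ and $P=[P,\alpha]$. By Lemma~\ref{order3}, $P$ is homocyclic or $Q_8$. An abelian group has no proper centric subgroup, and the proper subgroups of $Q_8$ are cyclic. So nothing is essential, and $\F$ is unique up to isomorphism by Sylow's theorem.
\end{proof}

Now let $Q$ be essential. Then $\Out_\F(Q)\le\GL(3,2)$. The inclusion is proper, because $\GL(3,2)$ is generated by the normalizers of the two four-groups in a Sylow $2$-subgroup and so has no strongly $2$-embedded subgroup. Every proper subgroup of even order lies in a copy of $S_4$. Since $\operatorname{O}_2(\Out_\F(Q))=1$, we conclude that $\Out_\F(Q)\cong S_3$.

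\emph{Whenever $Q$ is essential, $\alpha$ will denote an element of order $3$ in $\Aut_\F(Q)$, and $T=[Q,\alpha]$.} The subgroups of order $3$ in $\Aut_\F(Q)$ are conjugate under $\Inn(Q)$, and $T\unlhd Q$. Therefore $T$ does not depend on $\alpha$, and $\N_P(Q)$ normalizes $T$. By Lemma~\ref{order3}, $\alpha$ acts irreducibly on $T/\Phi(T)\cong C_2^2$. Hence $Q$ acts trivially and $\Out_\F(Q)$ acts faithfully on this quotient. So $Q$ is self-normalizing in the $2$-group $\C_{\N_P(T)}(T/\Phi(T))$, which means that
\begin{equation}\label{QT}
Q=\{h\in P:[h,T]\le\Phi(T)\}.
\end{equation}
If $\Aut_\F(P)=\Inn(P)$, then Alperin's theorem gives
\begin{equation}\label{foc}
\foc(\F)=P'T_1\cdots T_l,
\end{equation}
where $T_1,\dots,T_l$ belong to representatives of the classes of essential subgroups.

\begin{Definition}
An essential subgroup $Q$ is \emph{small} if $T$ is isomorphic to $C_2^2$ or $Q_8$ and $T\nleq\Phi(P)$.
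\end{Definition}

\begin{Proposition}\label{wreath}
Let $Q$ be essential but not small. Then $P\cong C_{2^r}\wr C_2$ for some $r\ge2$, with base group $Q$. More precisely, $Q$ has a basis $t_1,t_2$ which is interchanged by an involution $g\in P\setminus Q$ and satisfies $\alpha(t_1)=t_2$ and $\alpha(t_2)=(t_1t_2)^{-1}$.
\end{Proposition}
\begin{proof}
By Lemmas~\ref{order3} and \ref{bicyclic}(iii), $T\cong C_{2^r}^2$ and $W=\Omega(T)$ equals $\Omega(\Phi(P))$. In particular $W\unlhd P$. A power map identifies $T/\Phi(T)$ with $W$ as an $\N_P(Q)$-module. So $Q$ is a self-normalizing subgroup of $\C_P(W)$. Thus $Q=\C_P(W)$, and $|P:Q|=2$.

By the Frattini argument, some $g\in P\setminus Q$ induces an automorphism of $Q$ which inverts $\alpha$. Then $g$ normalizes $C=\C_Q(\alpha)$. From $C\cap W=1$ we get $C\cap\Phi(P)=1$. If $C\ne1$, it follows that $|C|=2$ and that $P=\langle C,g\rangle$ is abelian, which is false. Hence $Q=T$, and $r\ge2$ because $Q$ is not small.

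Choose $t\in T$ such that $u=t\cdot{}^gt\notin\Phi(T)$. As $g^2\in T$, the element $g$ fixes $u$. So it interchanges the basis elements $t_1=\alpha(u)$ and $t_2=\alpha^2(u)$, and $ut_1t_2\in C=1$. Finally $g^2\in\C_T(g)$ has the form $(t_1t_2)^j$, and we replace $g$ by the involution $t_1^{-j}g$.
\end{proof}

\subsection{Excluding a noncyclic commutator subgroup}

Let $Q$ be small, and choose $x\in T\setminus\Phi(P)$. Since $\N_P(Q)$ acts nontrivially on $T/\Phi(T)$, there is also an element $y\in T\cap P'$ outside $\Phi(T)$. Then
\[T=\langle x,y\rangle,\qquad T\cap P'=\langle y\rangle,\qquad {}^xy=y^{-1},\qquad x^2=y^2,\qquad\Phi(T)=\langle x^2\rangle.\]
We also choose $a$ with $P=\langle a,x\rangle$. Note that $\langle x\rangle\Phi(P)$ is the only maximal subgroup containing $x$, so it contains $Q$.

\begin{Proposition}\label{cyclic}
In this situation $x^2\in\Z(P)$, the conjugacy class of $x$ is $P'x$, and $P'$ is cyclic.
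\end{Proposition}
\begin{proof}
For the first claim we may assume $T\cong Q_8$. Let $y_1$ be a $P$-conjugate of $y$. By \eqref{QT}, every element of $Q$ centralizes or inverts $y$. It does the same to $y_1$, because $P$ induces an abelian group on $P'$. Therefore $[y_1,Q]\le\langle y_1^2\rangle\le\C_P(Q)\le Q$. So $y_1$ normalizes $Q$ and hence $T$. Thus $y_1^2=[y_1,x]$ is the unique involution $y^2$ of $T$. This proves $x^2\in\Z(P)$, and Lemma~\ref{class} gives the second claim.

Let $W=\Omega(P')$. Then $x$ centralizes $W$ by Lemma~\ref{class}, and $\Phi(P)$ does so because $|W|\le4$. Hence $[Q,W]=1$. Given $w\in W$, choose $h\in P$ with ${}^hx=wx$. Since $y^2$ is central, we also have ${}^hy\in Wy$. Thus ${}^hT\le WT$ and
\[[Q,{}^hT]\le[Q,T]\le\Phi(T)=\Phi({}^hT).\]
Conjugating \eqref{QT} by $h$, we obtain $Q\le{}^hQ$. So $h$ normalizes $Q$ and $T$, and $w\in T\cap P'=\langle y\rangle$. Hence the abelian group $P'$ has only one involution.
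\end{proof}

Together with Corollary~\ref{controlled}, Proposition~\ref{wreath} and Alperin's theorem, this yields the first part of the classification.

\begin{Theorem}\label{nilpotent}
If $P'$ is noncyclic, then $\F$ is nilpotent.
\end{Theorem}

\subsection{The case $P'$ cyclic}

The calculations below rest on one formula. If $v$ and $a$ are elements of any group with ${}^av=v^k$ and $k$ odd, then
\begin{equation}\label{power}
(v^ca^2)^j=v^{c(1+k^2+\dots+k^{2j-2})}a^{2j}\qquad(c\in\mathbb Z,\ j\ge0).
\end{equation}
Writing $s_j=1+k+\dots+k^{j-1}$, we get in particular
\begin{equation}\label{lambda}
\lambda^j=v^{-s_{2j}/2}a^{2j}\qquad\text{for}\qquad\lambda=v^{-(k+1)/2}a^2.
\end{equation}
If $k=-1+2^i$ with $i\ge2$, the factorization $s_{2^m}=(1+k)(1+k^2)\cdots(1+k^{2^{m-1}})$ shows that
\begin{equation}\label{val}
(s_{2^m})_2=2^{i+m-1}\qquad(m\ge1).
\end{equation}

\begin{Definition}
A tuple of integers $(n,m,i,\eps,\eta)$ is \emph{admissible} if
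\[n,m\ge1,\qquad0\le\eta\le\eps\le1,\qquad\max(2,n-m+1)\le i\le n+1-\eps.\]
Put $\delta=1-\eta$ if $i=n-m+1$, and $\delta=\eta$ otherwise. With $k=-1+2^i$ and $z=v^{2^{n-1}}$, the group of the tuple is
\begin{equation}\label{pres}
\langle v,x,a\mid v^{2^n}=1,\ x^2=z^\eps,\ a^{2^m}=z^\delta,\ {}^xv=v^{-1},\ {}^av=v^k,\ {}^ax=vx\rangle.
\end{equation}
A small essential subgroup $Q$ \emph{has these parameters} if $P$ has order $2^{n+m+1}$ and a presentation \eqref{pres} such that
\[T=\langle x,v^{2^{n-1-\eps}}\rangle,\qquad Q=T\langle\lambda\rangle,\qquad\alpha(\lambda)=\lambda.\]
\end{Definition}

Clearly the group \eqref{pres} has order at most $2^{n+m+1}$, and its commutator subgroup is $\langle v\rangle$.

\begin{Proposition}\label{normal}
Every small essential subgroup $Q$ has admissible parameters. They determine the triple $(P,Q,\Aut_\F(Q))$ up to isomorphism. Moreover, $\lambda\in\Z(Q)$, $\lambda^{2^{m-1}}=z^\eta$ and
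\[Q\cong\begin{cases}
C_{2^{m-1}}\times C_2^2&\text{if }(\eps,\eta)=(0,0),\\
C_{2^{m-1}}\times Q_8&\text{if }(\eps,\eta)=(1,0),\\
C_{2^m}\ast Q_8&\text{if }(\eps,\eta)=(1,1).
\end{cases}\]
\end{Proposition}
\begin{proof}
Take $x,y,a$ as above and put $v=[a,x]$. By Proposition~\ref{cyclic} and Lemma~\ref{class}, $P'=\langle v\rangle$ is inverted by $x$. Let $2^n$ be its order and $z$ its involution. Then $x^2=z^\eps$ and $\langle y\rangle=\langle v^{2^{n-1-\eps}}\rangle$, where $\eps=0$ if $T\cong C_2^2$ and $\eps=1$ if $T\cong Q_8$. The subgroup $E=\langle v,x\rangle$ is normal of order $2^{n+1}$, and $P/E$ is cyclic of some order $2^m\ge2$.

\textbf{Step 1:} $Q=T\langle\lambda\rangle$.\\
Choose any $k$ with ${}^av=v^k$, and define $\lambda$ by \eqref{lambda}. We have ${}^{a^2}x=v^{k+1}x$ and ${}^{v^j}x=v^{2j}x$, so $\lambda$ centralizes $x$. As $k^2\equiv1\pmod4$, it also centralizes the elements of order at most $4$ in $\langle v\rangle$. Now \eqref{QT} gives $\lambda\in Q$ and $Q\cap E=T$. Since $Q\le\langle x\rangle\Phi(P)=E\langle\lambda\rangle$, it follows that $Q=T\langle\lambda\rangle$ and $\lambda\in\Z(Q)$.

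\textbf{Step 2:} We can choose $k$ such that $\alpha(\lambda)=\lambda$.\\
If $\eps=1$, then $[\Z(Q),\alpha]\le\Z(Q)\cap T=\langle z\rangle$, so $\alpha$ centralizes $\Z(Q)$ by coprime action. If $\eps=0$, then $Q=T\times\C_Q(\alpha)$ is abelian, and $\N_P(Q)$ normalizes both factors. Put $g=v^{2^{n-2}}$ if $n\ge2$, and $g=a$ if $n=1$. Then $g$ centralizes $\lambda$ and maps $x$ to $zx$. Hence $g\in\N_P(Q)$, and the $T$-component of $\lambda$ lies in $\C_T(g)=\langle z\rangle$. If it is $z$, we replace $k$ by $k+2^n$, which turns $\lambda$ into $z\lambda$.

\textbf{Step 3:} We can also achieve $k=-1+2^i$ with $2\le i\le e$, where $e=n+1-\eps$.\\
Observe that $e\ge2$ and
\begin{equation}\label{ax}
(ax)^2={}^ax\cdot{}^{a^2}x\cdot a^2=v^{-k}x^2a^2.
\end{equation}
The relations ${}^ax=vx$ and ${}^av=v^k$ survive if we replace $(a,v,k)$ by one of
\[(a,v,k\pm2^e),\qquad(ax,v,-k),\qquad(a^j,v^{s_j},k^j)\quad(j>0\text{ odd}).\]
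In the first two cases $\lambda$ becomes $x^2\lambda$. In the third it becomes $\lambda^j$, by \eqref{lambda} and $s_{2j}=s_j(k^j+1)$. So $\alpha(\lambda)=\lambda$ survives as well. By the second substitution we may assume $-k\equiv1\pmod4$. The residues modulo $2^e$ which are $1$ modulo $4$ form a cyclic $2$-group, whose subgroups are generated by the numbers $1-2^i$ with $2\le i\le e$. Thus $k^j\equiv-1+2^i\pmod{2^e}$ for some such $i$ and some odd $j>0$. The other two substitutions complete the step.

\textbf{Step 4:} Conclusion.\\
No element of $P'x$ commutes with $a$, since $P$ is nonabelian. Hence $\C_E(a)=\C_{\langle v\rangle}(a)=\langle z\rangle$, and $a^{2^m}=z^\delta$ with $\delta\in\{0,1\}$. This central element maps $x$ to $v^{s_{2^m}}x$, so $i\ge n-m+1$ by \eqref{val}. By \eqref{lambda} and \eqref{val} we have $\lambda^{2^{m-1}}=z^\eta$ with $\eta\in\{0,1\}$, and $\eta\ne\delta$ exactly when $i=n-m+1$. If $\eps=0$, then $\alpha$ fixes $\lambda$ and moves $z$, so $\eta=0$. Thus the parameters are admissible.

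Since $\lambda$ has order $2^{m-1}$ modulo $E$, the structure of $Q$ is as stated. Finally, $\Inn(Q)\langle\alpha\rangle$ fixes $\lambda$ and induces on $T$ the unique subgroup of index $2$ in $\Aut(T)$, the latter being $S_3$ or $S_4$. This determines $\Inn(Q)\langle\alpha\rangle$, which generates $\Aut_\F(Q)$ together with $\Aut_P(Q)$.
\end{proof}

The following lemma bounds the number of classes of essential subgroups, and it will also solve the isomorphism problem.

\begin{Lemma}\label{conjugate}
Suppose that $|P:P'|\ge8$. Let $Q$ and $\widetilde Q$ be small essential subgroups for two fusion systems on $P$, equal or not. Then $Q$ and $\widetilde Q$ are conjugate in $P$.
\end{Lemma}
\begin{proof}
We mark the data of $\widetilde Q$ with a tilde and assume $\eps\le\widetilde\eps$ by symmetry. Both subgroups have the same $m\ge2$, because $P/P'\cong C_2\times C_{2^m}$. The involutions of $P/P'$ outside its Frattini subgroup are the images of $x$ and $x\mu$, where $\mu=\lambda^{2^{m-2}}\in\Z(Q)$. Since the class of $\widetilde x$ is $P'\widetilde x$, we may conjugate $\widetilde Q$ so that $\widetilde x\in\{x,x\mu\}$. If $\eps=0$, then $\mu^2=1$ and so $\widetilde x^2=1$. Hence $\eps=\widetilde\eps$ in any case. This gives $|Q|=|\widetilde Q|$ and $\widetilde T=\langle\widetilde x,y\rangle$. Now $[Q,\widetilde T]\le\Phi(T)=\Phi(\widetilde T)$, and \eqref{QT} yields $Q=\widetilde Q$.
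\end{proof}

\begin{Proposition}\label{exist}
Let $(n,m,i,\eps,\eta)$ be admissible. Put $H=\PSL(2,5^{2^{n-1}})$ if $\eps=0$, and $H=\SL(2,5^{2^{n-2}})$ if $\eps=1$. Then the group \eqref{pres} is bicyclic, and it is a Sylow $2$-subgroup of an extension $G=H.C_{2^m}$, which splits if $\delta=0$. The fusion system of $G$ has exactly one class of essential subgroups. They are small and have the given parameters.
\end{Proposition}
\begin{proof}
Let $e=n+1-\eps$ and $q=5^{2^{e-2}}$. Then $(q-1)_2=2^e$. Choose $\omega\in\mathbb F_q^\times$ of order $2^e$. Modulo $2^e$, the powers of $5$ are the $2^{e-2}$ residues which are $1$ modulo $4$. Hence $\mathbb F_q=\mathbb F_5(\omega)$, and there is a field automorphism $\sigma$ with $\sigma(\omega)=\omega^{-k}$. By \eqref{val}, $2^{n+1}$ divides $k^{2^m}-1=(k-1)s_{2^m}$, so $\sigma^{2^m}=1$. Consider
\[v=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad
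x=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&\omega\\-1&0\end{pmatrix}.\]
In $H$ the element $v$ has order $2^n$, we have $x^2=z^\eps$ and ${}^xv=v^{-1}$, and $E=\langle v,x\rangle$ is a Sylow $2$-subgroup. Write $c_h$ for conjugation by $h$, and let $\theta=c_b\circ\sigma\in\Aut(H)$. Then $\theta(v)=v^k$ and $\theta(x)=vx$. The matrix $b\sigma(b)=-\operatorname{diag}(\omega,\omega^{-k})$ is a scalar multiple of $v^{(k+1)/2}$, so
\begin{equation}\label{field}
c_v^{-(k+1)/2}\theta^2=\sigma^2.
\end{equation}
We raise this to the power $2^{m-1}$, using \eqref{lambda} in $\Aut(H)$. It follows that $\theta^{2^m}$ is conjugation by $v^{s_{2^m}/2}=z^{\delta+\eta}$. As $z^\eta\in\Z(H)$, this is also conjugation by $z^\delta$, an element fixed by $\theta$. These are the conditions for the existence of a cyclic extension $G=H\langle a\rangle$ with $|G:H|=2^m$ in which $a$ induces $\theta$ and $a^{2^m}=z^\delta$ (Theorem~15.3.1 in \cite{Hall}). Its Sylow subgroup $P=E\langle a\rangle$ has order $2^{n+m+1}$ and is therefore the group \eqref{pres}.

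By \eqref{ax}, $(ax)^2=v^ca^2$ with $c$ odd. The sum $1+k^2+\dots+k^{2j-2}$ has the same $2$-part as $j$, so it runs through all residues modulo $2^n$ for $0\le j<2^n$. Hence \eqref{power} shows that $\langle(ax)^2\rangle\langle a\rangle$ is the maximal subgroup $\langle v\rangle\langle a\rangle$. Thus $P=\langle ax\rangle\langle a\rangle$ is bicyclic, and our results apply to $\F=\F_P(G)$.

By Corollary~\ref{controlled}, $\Aut_\F(P)=\Inn(P)$. Since $H$ is perfect, $\foc(\F)=E>P'$. By \eqref{foc}, essential subgroups exist, and every essential $Q$ has $T\le E$. As $E$ does not contain $C_4^2$, Proposition~\ref{wreath} shows that $Q$ is small. Then $T$ meets $P'x$, and by Lemma~\ref{class} we may conjugate $Q$ so that $x\in T$. This forces $T=\langle x,v^{2^{e-2}}\rangle$, and $Q=T\langle\lambda\rangle$ by Step~1 above. So there is only one class.

Finally, $T$ is a Sylow subgroup of the subgroup $\PSL(2,5)$ or $\SL(2,5)$ of $H$, which is centralized by $\lambda$ according to \eqref{field}. This subgroup contains an element of order $3$ which normalizes $T$ and acts nontrivially on it. It induces an automorphism $\alpha\in\Aut_\F(Q)$ of order $3$ with $\alpha(\lambda)=\lambda$.
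\end{proof}

We can now prove the classification. The cases are numbered as in \cite{Sambale}.

\begin{Theorem}[Sambale]\label{main}
Let $\F$ be a fusion system on a bicyclic $2$-group $P$. Then either \textup{(1)} $\F$ is nilpotent, or $\F\cong\F_P(G)$ with $P$ and $G$ as in one of the two tables below. The last column has one entry for each conjugacy class of essential subgroups.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|l|l|l}
&$P$&$G$&essential\\\hline
(2)&$C_{2^r}^2$, $r\ge1$&$P\rtimes C_3$&none\\\hline
(3)&$D_{2^d}$, $d\ge3$&$\PGL(2,5^{2^{d-3}})$&$C_2^2$\\
&&$\PSL(2,5^{2^{d-2}})$&$C_2^2$, $C_2^2$\\\hline
(4)&$Q_8$&$\SL(2,3)$&none\\\hline
(5)&$Q_{2^d}$, $d\ge4$&$\SL(2,5^{2^{d-4}}).C_2$&$Q_8$\\
&&$\SL(2,5^{2^{d-3}})$&$Q_8$, $Q_8$\\\hline
(6)&$SD_{2^d}$, $d\ge4$&$\PSL(2,5^{2^{d-3}}).C_2$&$C_2^2$\\
&&$\GL(2,q)$&$Q_8$\\
&&$\PSL(3,q)$&$C_2^2$, $Q_8$\\\hline
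(7)&$C_{2^r}\wr C_2$, $r\ge2$&$C_{2^r}^2\rtimes S_3$&$C_{2^r}^2$\\
&&$\GL(2,q)$&$C_{2^r}\ast Q_8$\\
&&$\PSL(3,q)$&$C_{2^r}^2$, $C_{2^r}\ast Q_8$\\\hline
(8)&$C_2^2\rtimes C_{2^m}$ nonabelian, $m\ge2$&$A_4\rtimes C_{2^m}$&$C_{2^{m-1}}\times C_2^2$
\end{tabular}
\end{center}
Here $q$ is any prime power with $(q+1)_2=2^{d-2}$ in \textup{(6)} and with $(q-1)_2=2^r$ in \textup{(7)}. In \textup{(8)} a generator of $C_{2^m}$ acts on $A_4$ as a transposition.

In the second table $P$ is the group \eqref{pres} with $n,m\ge2$, $2\le i\le n$ and the indicated values of $x^2$ and $a^{2^m}$. We write $H_0=\PSL(2,5^{2^{n-1}})$ and $H_1=\SL(2,5^{2^{n-2}})$, and in \textup{(14)} we exclude $n=m=i$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c|l|l|l}
&$x^2$&$a^{2^m}$&condition&$G$&essential\\\hline
(9)&$1$&$z$&$i=n-m+1$&$H_0.C_{2^m}$&$C_{2^{m-1}}\times C_2^2$\\
(10)&$1$&$1$&$i>n-m+1$&$H_0\rtimes C_{2^m}$&$C_{2^{m-1}}\times C_2^2$\\
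(11)&$z$&$z$&$i=n-m+1$&$H_1.C_{2^m}$&$C_{2^{m-1}}\times Q_8$\\
(12)&$z$&$1$&$i>n-m+1$&$H_1\rtimes C_{2^m}$&$C_{2^{m-1}}\times Q_8$\\
(13)&$z$&$1$&$i=n-m+1$&$H_1\rtimes C_{2^m}$&$C_{2^m}\ast Q_8$\\
(14)&$z$&$z$&$i>n-m+1$&$H_1.C_{2^m}$&$C_{2^m}\ast Q_8$
\end{tabular}
\end{center}
For each listed group $P$, each of its rows describes exactly one fusion system up to isomorphism, with one exception: in \textup{(10)} with $i=n$ there are two, with centers $\langle a^2\rangle$ and $\langle za^2\rangle$. The groups $P$ belonging to different cases or different values of $d,r,n,m,i$ are nonisomorphic. In particular, no fusion system on $P$ is exotic.
\end{Theorem}
\begin{proof}
If there is no essential subgroup, Corollary~\ref{controlled} gives (1), (2) or (4). So suppose there is one. Then $P$ is neither abelian nor $Q_8$, and $\Aut_\F(P)=\Inn(P)$. Note that suitable primes $q$ for (6) and (7) exist by Dirichlet's theorem.

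\textbf{Case 1:} $|P:P'|=4$.\\
By Taussky's theorem $P$ is dihedral, quaternion or semidihedral, and so it has exactly two noncyclic maximal subgroups. Every essential subgroup $Q$ is small with $m=1$. Hence $Q=T$ and $\Aut_\F(Q)=\Aut(Q)$. The noncyclic maximal subgroup $E=P'T$ determines the class $E\setminus P'$ of $x$, and with it the class of $Q=\langle x,y\rangle$. Moreover, $Q\cong Q_8$ if and only if $E$ is quaternion. By \eqref{foc}, $\F$ is therefore determined by $\foc(\F)$, which is $P$ or one of the two noncyclic maximal subgroups. If $P$ is dihedral or quaternion, these two are interchanged by an automorphism.

It remains to realize each focal subgroup. The perfect groups in (3), (5) and (6) give $\foc(\F)=P$, and $\GL(2,q)$ gives the quaternion maximal subgroup of $SD_{2^d}$. Now apply Proposition~\ref{exist} with $n=d-2$ to
\[(n,1,n+1,0,0),\qquad(n,1,n,1,0),\qquad(n,1,n,0,0).\]
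Both $x$ and $a$ invert $v$, and $(x^2,a^2)$ is $(1,1)$, $(z,z)$ and $(1,z)$ respectively. So $P$ is dihedral, quaternion and semidihedral respectively, and we obtain the first rows of (3), (5) and (6). For the first tuple $\sigma=1$ and $\det b$ is a nonsquare, so that $G\cong\PGL(2,5^{2^{d-3}})$.

\textbf{Case 2:} $P\cong C_{2^r}\wr C_2$ with $r\ge2$.\\
Let $B=\langle t_1,t_2\rangle$ be the base group, and let $g$ be an involution interchanging $t_1$ and $t_2$. The elements $v=t_1t_2^{-1}$, $x=t_1^{2^{r-1}}g$ and $a=t_1x$ generate $P$ and satisfy \eqref{pres} for the tuple $(r,r,r,1,1)$. By Proposition~\ref{exist} and Lemma~\ref{conjugate}, the small essential subgroups of all fusion systems on $P$ form a single class, represented by some $Q\cong C_{2^r}\ast Q_8$. The group $\Aut_\F(Q)$ is the same for every $\F$ in which $Q$ is essential. Indeed, $\alpha$ centralizes $\Z(Q)$, and $T$ is generated by the noncentral elements of $Q$ with square $z$.

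The only other candidate for an essential subgroup is $B$, the unique abelian maximal subgroup. If it is essential, then $\Aut_\F(B)$ is unique up to automorphisms of $P$ by Proposition~\ref{wreath}. So there are at most three systems, according as $B$, $Q$ or both are essential. By \eqref{foc}, their focal subgroups are $B$, the quaternion group $\langle v,x\rangle$, and $P$. Computing $P\cap G'$ shows that the three groups in (7) realize them in this order, where $S_3$ acts on $B$ as in Proposition~\ref{wreath}.

\textbf{Case 3:} $|P:P'|\ge8$, and $P$ is not as in Case~2.\\
By Proposition~\ref{wreath} and Lemma~\ref{conjugate} there is just one class of essential subgroups, and they are small. By Proposition~\ref{normal}, $\F$ is determined by an admissible tuple with $m\ge2$, different from $(r,r,r,1,1)$. Proposition~\ref{exist} realizes every such tuple.

If $n=1$, the tuple is $(1,m,2,0,0)$. Then $P$ is the minimal nonabelian group in (8), and its only nonnilpotent system must be that of $A_4\rtimes C_{2^m}$. For $n\ge2$ and $i\le n$, the values $(\eps,\eta)=(0,0)$, $(1,0)$ and $(1,1)$ give (9)--(10), (11)--(12) and (13)--(14) respectively. The remaining tuples $(n,m,n+1,0,0)$ define the same groups as $(n,m,n,0,0)$ and supply the second system in (10).

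For these two tuples $a^2$ is central in $P$, so Alperin's theorem gives $\Z(\F)=\C_Q(\alpha)=\langle\lambda\rangle$. Here $\lambda=za^2$ for $i=n$, and $\lambda=a^2$ for $i=n+1$. A square root of $za^2$ would lie in $\langle v,x\rangle a^l$ with $a^{2l}=a^2$, and so with $l$ odd. But then
\[(v^ja^l)^2=a^2\ne za^2\qquad\text{and}\qquad(v^jxa^l)^2=v^{2j-1}a^2\ne za^2.\]
Thus only one of the two centers consists of squares, and the two systems are not isomorphic.

Finally we compare the groups $P$. Those in (2)--(6) are pairwise nonisomorphic, and they are abelian or have $|P:P'|=4$. Those in (7)--(14) are the groups of admissible tuples with $m\ge2$, so they have neither property. For such a group, $|P'|=2^n$ and $|P:P'|=2^{m+1}$ determine $n$ and $m$. By Proposition~\ref{exist} and Lemma~\ref{conjugate}, $P$ determines the isomorphism type of $Q$, and hence $\eps$ and $\eta$. For $n\ge2$ the group $P/\C_P(P')\cong\langle-1,k\rangle\le(\mathbb Z/2^n\mathbb Z)^\times$ has order $2^{n+1-\min(i,n)}$, which determines $\min(i,n)$.
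\end{proof}

The first group in (6) is printed as a semidirect product in \cite{Sambale}. That extension does not split, since all involutions of $SD_{2^d}$ lie in its dihedral maximal subgroup. The list of fusion systems is not affected.

\section{Applications}

We close with two consequences for finite groups. The first is Corollary~3.18 of \cite{Sambale}.

\begin{Corollary}
Let $G$ be a finite group with a bicyclic Sylow $2$-subgroup $P\ne1$.
\begin{enumerate}[(i)]
\item $G$ is $2$-nilpotent or $P'$ is cyclic.
\item If $G$ is perfect, then $P$ is homocyclic, dihedral, quaternion, semidihedral or isomorphic to $C_{2^r}\wr C_2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Part (i) follows from Theorem~\ref{nilpotent} and Frobenius's theorem, by which $G$ is $2$-nilpotent whenever $\F_P(G)$ is nilpotent. In (ii) the focal subgroup is $P$. In cases (1) and (8)--(14) of Theorem~\ref{main} it is $P'$ or $\langle v,x\rangle$, and hence proper.
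\end{proof}

\end{document}
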